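\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{{\mathbb R}}
\def\Prob{{\mathbb P}}
\def\Exp{{\mathbb E}}
\def\Vol{{\rm Vol}}
\def\sign{{\rm sign}}
\def\inter{{\rm int}}
\def\Class{{\mathcal U}}
\def\Ill{{\mathcal I}}
\def\Grid{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\Net{{\mathcal N}}
\def\one{{\mathbf 1}}

\begin{document}

\title{Illumination of unconditional convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every convex body in $\R^n$ which is symmetric in the coordinate hyperplanes can be
illuminated by $C\,2^n(\log n)^C$ directions. For the whole class of $1$-unconditional bodies, this gives the
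bound of the Hadwiger--Gohberg--Markus conjecture up to a polylogarithmic factor, in place of Rogers'
factor $n\log n$. For large $n$ we also prove the conjecture itself, with its equality case, for
unconditional bodies invariant under a permutation group that has no small orbits and preserves no
matching of coordinates. Any primitive group qualifies, and so does the group of cyclic shifts when $n$ is odd.
Both results come from a structure theorem: a measure on the body which is hard to illuminate lies
near the vertices of a parallelotope, apart from polylogarithmically many coordinates.
\end{abstract}

{\bf MSC (2020):} 52A20, 52C17 (primary); 52A23.

\section{Introduction}

A direction $d$ {\it illuminates} a boundary point $x$ of a convex body $B\subset\R^n$ if
$x+\varepsilon d\in\inter(B)$ for some $\varepsilon>0$. We write $\Ill(B)$ for the least number of directions
that illuminate all of $\partial B$. This is also the least number of smaller homothets needed to cover $B$
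\cite[Theorem~34.3]{BMS}. The Hadwiger--Gohberg--Markus conjecture states that $\Ill(B)\leq 2^n$, with
equality only for parallelotopes; see \cite{BK} for its history and \cite{AHZ} for recent work in dimension three.

The best general estimate in the literature is
\begin{equation}\label{eq: rogers}
\Ill(B)\leq 2^n\bigl(n\ln n+n\ln\ln n+O(n)\bigr).
\end{equation}
For centrally symmetric bodies it follows from C.A.~Rogers' covering theorem \cite{R}. It was recently
extended to all bodies by Y.~Gorodzha \cite{G}, who showed that the fractional illumination number of
M.~Nasz\'odi \cite{N} (see also \cite{AS}) never exceeds $2^n$. The factor $n\ln n$ is the price of turning a
fractional covering into an actual one. For coverings of the whole space, a recent preprint \cite{O}
shows that a factor of this order cannot be avoided.

Let $\Class_n$ be the class of {\it $1$-unconditional} convex bodies in $\R^n$, that is, bodies invariant under all
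changes of signs of the coordinates. K.~Tikhomirov \cite{T} proved the conjecture, for large $n$, for those
$B\in\Class_n$ which are also invariant under all permutations of the coordinates, and asked whether the
permutations can be dispensed with. W.R.~Sun and B.-H.~Vritsiou extended his theorem to all dimensions
\cite{SV1}, and L.~Rotem, A.~Schejter and B.~Slomka sharpened the bound \cite{RSS}. In \cite{SV2} the conjecture is
proved for $\Class_3$, $\Class_4$ and some special families in higher dimensions. For a general $B\in\Class_n$ we know
of no published bound of smaller order than \eqref{eq: rogers}. Our main result is

\begin{theor}\label{t: main}
There is a universal constant $C>0$ such that $\Ill(B)\leq C\,2^n(\log n)^C$ for all $n\geq2$ and all $B\in\Class_n$.
\end{theor}

The cube shows that this is sharp up to the polylogarithmic factor. A small amount of additional
symmetry gives the exact statement. By a {\it matching} we mean a non-empty family of disjoint two-element
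subsets of $[n]=\{1,\dots,n\}$.

\begin{theor}\label{t: sym}
There is a universal constant $C>0$ with the following property. Let $n\geq C$, and let $G$ be a group of
permutations of $[n]$ which preserves no matching and whose orbits all have at least $(\log n)^C$ elements.
If $B\in\Class_n$ is $G$-invariant and is not a box, then $\Ill(B)<2^n$.
\end{theor}

Theorem~\ref{t: sym} applies to every primitive group, so it contains the theorem of \cite{T}. It also applies to every
transitive group when $n$ is odd, and to norms of $p\times q$ matrices ($p,q\geq3$, $pq$ large) which are invariant under
changes of signs of the entries and under permutations of rows and of columns. We do not prove the conjecture
for all of $\Class_n$. Note that $\Ill(B\times[-1,1])=2\,\Ill(B)$, so the bound $2^n$ for all of $\Class_n$ in large dimensions
would imply the same bound in every dimension.

As in \cite{T}, bodies close to a box are treated by hand (Section~\ref{s: det}) and the others by random directions.
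Random directions are very efficient unless the body carries a {\it hard} measure, one for which no direction
illuminates much more than a $2^{-n}$ fraction of the mass. Most of the paper describes these measures.
In Section~\ref{s: marg} we show that in almost every coordinate the modulus is either nearly constant or
nearly a fair two-valued variable. In Section~\ref{s: blocks} the coordinates of the second kind are
matched into pairs, which reflects the fact that the unit ball of $\ell_1^2$ is a square. In Section~\ref{s: fine} the
description is made polynomially accurate. It follows that only $2^{n+(\log n)^C}$ points really matter, and
the union bound over them is cheap (Section~\ref{s: rand}).

\section{Preliminaries}

Logarithms and entropies are to base $2$, and $\ell:=\log n$. The letters $c,C$ denote positive universal constants
which may change from line to line, and $n$ is assumed large. (For bounded $n$, Theorem~\ref{t: main} follows from
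\eqref{eq: rogers}.) For $x\in\R^n$ we write $|x|=(|x_i|)_{i\leq n}$, and $x_b$ is the restriction of $x$ to a set
$b$ of coordinates. We put $\sign(0)=0$. Entropy and mutual information are denoted by $H$ and $I$.

Fix $B\in\Class_n$ and put $B':=(1-n^{-15})B$. Decreasing the moduli of the coordinates of a point keeps it in $B$, and
likewise in $\inter(B)$. After a diagonal map, a random vector $U$ uniform on $B'$ satisfies $\Exp U_i^2=1$ for all $i$. It is then isotropic, and
$B_2^n\subset B\subset 2nB_2^n$ \cite{KLS}. We use three known results.

\begin{itemize}
\item {\it Concentration} (\cite{K} with \cite{GM}). If $f$ is $1$-Lipschitz, then
$\Prob\{|f(U)-\Exp f(U)|>s\}\leq Ce^{-cs/\sqrt\ell}$. Consequently, let $X$ be independent of $U$, let the law of
$(\widetilde X,\widetilde U)$ have density at most $n^5$ with respect to that of $(X,U)$, and let the functions $f_x$ be $1$-Lipschitz with
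$\Exp f_x(U)=0$. Then
\begin{equation}\label{eq: conc}
\Exp|f_{\widetilde X}(\widetilde U)|\leq C\ell^2.
\end{equation}
\item {\it Marton's inequality} \cite{M}. A random $\xi\in\{-1,1\}^r$ can be coupled with a uniform $\tau\in\{-1,1\}^r$ so
that their expected Hamming distance is at most $\sqrt{r(r-H(\xi))/2}$.
\item {\it The Friedgut--Kalai--Naor theorem} \cite{FKN}. If $f:\{-1,1\}^r\to\{-1,1\}$ is within squared $L_2$-distance
$\varepsilon$ of an affine function, then $f$ agrees with one of the functions $\pm1$, $\pm\tau_j$ outside a set of measure $C\varepsilon$.
\end{itemize}

\subsection*{Hard measures}

We say that $d\in\R^n$ {\it serves} $x$ if $d=x-y+w$, where $y\in B'$ and each $w_i$ is either zero or has the same sign as $x_i$
(so $w_i=0$ when $x_i=0$). In particular, $d$ serves every point of $d+B'$.
Let $\Grid:=B\cap n^{-20}{\mathbb Z}^n$, so that $\log|\Grid|\leq Cn\ell$.

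\begin{lemma}\label{l: serve}
If every point of $\Grid$ is served by one of $M$ vectors, then $\Ill(B)\leq M$.
\end{lemma}
\begin{proof}
Let $x\in\partial B$, round its coordinates towards zero to get $\hat x\in\Grid$, and let $d=\hat x-y+w$ serve $\hat x$. Then
$y':=y+x-\hat x\in\inter(B)$ and $x-\varepsilon d=\bigl((1-\varepsilon)x+\varepsilon y'\bigr)-\varepsilon w$.
The first term lies in $\inter(B)$. For small $\varepsilon$, subtracting $\varepsilon w$ only decreases the moduli of its coordinates.
Thus $-d$ illuminates $x$.
\end{proof}

A probability measure $\nu$ on $\Grid$ is {\it $\lambda$-hard} if it is invariant under changes of signs and
$$\nu\{x:\ d\mbox{ serves }x\}\leq\lambda2^{-n}\quad\mbox{for all }d\in\R^n.$$
Mixtures of $\lambda$-hard measures are $\lambda$-hard. Conditioning on a sign-invariant event of probability $p$ gives a
$(\lambda/p)$-hard measure. The next lemma is the usual rounding of a fractional covering.

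\begin{lemma}\label{l: round}
If a sign-invariant set $\Y\subset\Grid$ carries no $n^2$-hard measure, then it can be served by $C2^n\ell/n$ vectors.
\end{lemma}
\begin{proof}
For every probability measure on $\Y$ some vector serves mass greater than $n^22^{-n}$, since otherwise its average over
signs would be hard. By the minimax theorem there is a random vector which serves each $x\in\Y$ with probability at least
$n^22^{-n}$. Take $C2^n\ell/n$ independent copies and use the union bound.
\end{proof}

\subsection*{Codes}

Let $z\in B$ have non-negative coordinates; we call it a {\it reference point}. A number $d_i$ {\it fits} $x_i$ (under $z$) if
$$|x_i-d_i|\leq(1-n^{-15})z_i,\qquad\mbox{or}\qquad x_i\neq0\ \mbox{ and }\ d_i/x_i\geq1.$$
If all coordinates fit, then $d$ serves $x$. Serving and fitting are unaffected by diagonal maps, and we shall
rescale coordinates by factors in $[c,C]$. With $R:=n^2$, the number $R\,\sign(x_i)$ fits $x_i$ under any $z$.

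\begin{lemma}\label{l: code}
Let $X$ have an $n^3$-hard law and let $W$ be independent of $X$. Let $z$ be a random reference point, $D$ a random vector
with finitely many values, and $F\subset[n]$ a random set such that $D_i$ fits $X_i$ for all $i\notin F$. Then
$$I(X;D\,|\,W)+C\ell(\Exp|F|+1)\geq n.$$
\end{lemma}
\begin{proof}
Replace $D_i$ by $R\,\sign(X_i)$ for $i\in F$. The new vector $D^*$ serves $X$. Given $(D^*,W)$, the vector $X$ thus lies in a set of
measure at most $n^32^{-n}$, so $I(X;D^*|W)\geq n-3\ell$. The set $F$ together with the signs on it has entropy at most
$C\ell(\Exp|F|+1)$.
\end{proof}

For any distributions $Q_W$ depending on $W$ we have
\begin{equation}\label{eq: cross}
I(X;D\,|\,W)\leq\Exp\log\frac1{Q_W(D)}-H(D\,|\,X,W).
\end{equation}
If $Q_W$ is a product over some groups of coordinates, and the corresponding parts of $D$ are independent given $(X,W)$,
then the right-hand side is the sum of the contributions of the groups.

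We mostly use this as follows. Partition $[n]$ into sets $b$ of size one or two. For each $b$ choose, depending on $W$, a {\it code}:
a distribution $Q_b$ on a finite subset of $\R^b$. Given $X$, draw $D_b$ from $Q_b$ conditioned to fit $X_b$, at the
{\it cost} $\log\bigl(1/Q_b\{d:\ d\mbox{ fits }X_b\}\bigr)$. Alternatively, declare a {\it failure}: draw $D_b$ from $Q_b$ and put $b$
into $F$, at the cost $C\ell$. Lemma~\ref{l: code} and \eqref{eq: cross} give
\begin{equation}\label{eq: cost}
\sum_b\Exp\,{\rm cost}(b)\geq n-C\ell .
\end{equation}
So a hard measure does not allow us to spend noticeably less than one bit per coordinate.
The {\it crude code} on one coordinate is uniform on $\{-R,0,R\}$. It always costs at most $2$.

\section{Illumination of bodies close to a box}\label{s: det}

The following is a version of \cite[Section~3]{T} without permutation invariance; compare also \cite{LT,SV2}.

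\begin{prop}\label{p: det}
Let $n\geq2$ and $B\in\Class_n$. Let $\Pi$ be the smallest coordinate box containing $B$. If $B\neq\Pi$ and
$s\Pi\subset B$ for some $s>1/2$, then $\Ill(B)\leq2^n-1$.
\end{prop}
\begin{proof}
We may take $\Pi=[-1,1]^n$, so that $e_j\in B$ for all $j$ and $\one=(1,\dots,1)\notin B$. By compactness there is $\gamma>0$ such that each
$x\in B$ has a coordinate with $|x_j|<1-\gamma$. We use the negatives of the sign vectors with at least two minus signs, and the negatives of
$d^j:=\one-(1+\gamma)e_j$, $j\leq n$. These are $2^n-1$ directions.

Let $x\in\partial B$. If at least two of its coordinates are non-positive, let $d$ be the sign vector which is negative exactly there.
Then $x-d/2\in\Pi/2\subset\inter(B)$. If $x_j<0$ and all other coordinates are positive, then moving along $-d^j$ strictly decreases all moduli.
Otherwise there is $j$ with $0\leq x_j<1-\gamma$ and $x_i>0$ for $i\neq j$. Then for small $\varepsilon$,
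$$x-\varepsilon d^j=(1-\varepsilon)x+\varepsilon(x_j+\gamma)e_j-\varepsilon\sum_{i\neq j}(1-x_i)e_i\in\inter(B).\qedhere$$
\end{proof}

\section{One-dimensional marginals of hard measures}\label{s: marg}

In Sections~\ref{s: marg}--\ref{s: fine}, $X$ is a random vector with an $n^3$-hard law $\nu$. Put
$$\rho:=\ell^{-3},\qquad t:=\lceil\ell^{14}\rceil,\qquad\theta:=\ell^{-15},\qquad\eta:=\ell^{-50}.$$
Given a level $a_i\in[c,C]$, we call the value $x_i$ {\it on} if $\bigl||x_i|-a_i\bigr|\leq\eta a_i$ and {\it off} if $|x_i|\leq\eta a_i$.
The coordinate $i$ is {\it full} if, for some level, $X_i$ is on with probability at least $1-\eta$. It is {\it half} if, for some level,
$X_i$ is on with probability at least $1/2-\eta$ and off with probability at least $1/2-\eta$.
Let $A_0$ be the set of coordinates which are neither full nor half.

\begin{prop}\label{p: marg}
$|A_0|\leq\ell^C$.
\end{prop}

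This follows from two lemmas. Put $\psi(x,u):=\min(|x|,1)\min\bigl((|u|-|x|)_+,1\bigr)$, and let $U$ be independent of $X$.

\begin{lemma}\label{l: two}
For $0<\varepsilon<1$, all but $(\ell/\varepsilon)^C$ coordinates satisfy
\begin{equation}\label{eq: two}
\sup_s\bigl|\Prob\{X_i+U_i>s\}-\Prob\{2U_i>s\}\bigr|\leq\varepsilon^8,\qquad\Exp\psi(X_i,U_i)\leq\varepsilon^8.
\end{equation}
\end{lemma}
\begin{proof}
It is enough to show that for every non-empty $A\subset[n]$,
\begin{equation}\label{eq: sums}
\sum_{i\in A}{\rm W}_1(X_i+U_i,2U_i)\leq C\ell^2\sqrt{|A|},\qquad\sum_{i\in A}\Exp\psi(X_i,U_i)\leq C\ell^2\sqrt{|A|},
\end{equation}
where ${\rm W}_1$ is the Kantorovich distance. Indeed, the density of $U_i$ is at most $1$, so the supremum in \eqref{eq: two} is at most $C\sqrt{{\rm W}_1}$.
We then apply \eqref{eq: sums} to the sets on which the two conditions fail.

The function $f(y):=\nu(y+B')$ vanishes outside $2B$, is at most $n^32^{-n}$, and has integral $\Vol(B')$. The density of $X+U$ is $f/\Vol(B')$.
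Hence $(1-n^{-15})(X+U)/2$ has density at most $2n^3$ with respect to the law of $U$. Applying \eqref{eq: conc} to sums
$\sum_{i\in A}g_i(u_i)$ of $1$-Lipschitz functions gives the first inequality in \eqref{eq: sums}.

For the second, let $\Phi(x):=\sum_{i\in A}\Exp\psi(x_i,U_i)\leq n$. We show that the support of any $n^4$-hard measure contains a point with
$\Phi\leq C\ell^2\sqrt{|A|}$. This suffices: by conditioning, it shows that $\Phi(X)$ exceeds this bound with probability less than $1/n$.

So let $\nu$ be $n^4$-hard for the rest of the proof. We weight pairs of points by the overlap of the translates of $B'$, as in the
energy of \cite{G}. Let $(Y,Y',Z)$ have density
$$M^{-1}\one_{\{z-y\in B'\}}\one_{\{z-y'\in B'\}}$$
with respect to $\nu\otimes\nu\otimes\Vol$. By the Cauchy--Schwarz inequality, $M=\int f^2\geq2^{-n-1}\Vol(B')$.
Put $V:=Z-Y$. The density of $(Y,V)$ with respect to the product of $\nu$ and the law of $U$ is $\Vol(B')f(y+v)/M\leq2n^4$.

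Given $Y$ and $Y'$, the vector $Z$ is uniform on a set symmetric about $(Y+Y')/2$. So $\Exp(V|Y,Y')=(Y'-Y)/2$.
With $s_i:=\sign(Y_i)$ and $s_i':=\sign(Y_i')$, exchangeability gives
$$-4\,\Exp s_iV_i=\Exp(s_i-s_i')(Y_i-Y_i')\geq\Exp|Y_i|\one_{\{Y_iY_i'\leq0\}}.$$
Given $Z$, the vectors $Y,Y'$ are independent, with law $\nu$ conditioned on $Z+B'$. If $y\in Z+B'$ and $y_iZ_i<0$, then changing
the sign of $y_i$ gives a point of $Z+B'$ with the same $\nu$-mass. Hence $\Prob\{Y_i'Z_i\geq0\,|\,Z\}\geq1/2$, and therefore
$$-8\,\Exp s_iV_i\geq\Exp|Y_i|\one_{\{Y_iZ_i<0\}}\geq\Exp\min(|Y_i|,1)\min\bigl((-s_iV_i-|Y_i|)_+,1\bigr).$$
Sum over $i\in A$. For fixed $Y$, both sums are $C\sqrt{|A|}$-Lipschitz functions of $V$. If $V$ is replaced by $U$, their means are $0$ and
$\Phi(Y)/2$. Now \eqref{eq: conc} yields $\Exp\Phi(Y)\leq C\ell^2\sqrt{|A|}$.
\end{proof}

\begin{lemma}\label{l: oned}
Let $X,U$ be independent symmetric real random variables satisfying \eqref{eq: two} with $\varepsilon\leq c$, where $U$ is log-concave with variance
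$1$. Then there is $a\in[c,C]$ such that $|X|$ is within $2\sqrt\varepsilon$ of $\{0,a\}$ with probability at least $1-C\sqrt\varepsilon$, and
$p:=\Prob\{|X|>a/2\}$ is within $C\varepsilon^{1/4}$ of $\{1/2,1\}$.
\end{lemma}
\begin{proof}
Let $g(s):=\Prob\{|U|\leq s\}$. By log-concavity, $g(s)=\kappa s+O(s^2)$ with $\kappa\in[1/2,2]$. From
$$\Prob\{|X|\leq\varepsilon^2\}\,g(\varepsilon-\varepsilon^2)\leq\Prob\{|X+U|\leq\varepsilon\}\leq g(\varepsilon/2)+2\varepsilon^8$$
we get $\Prob\{|X|\leq\varepsilon^2\}\leq1/2+C\varepsilon$. Also $\Prob\{|X|>10\}\leq4\Prob\{X+U>10\}\leq1/10$.
Let $a\leq10$ be the least number with $\Prob\{\varepsilon^2<|X|\leq a\}\geq\varepsilon^2$. Then $\Prob\{X\geq a\}\geq1/5$.
The bound on $\Exp\psi$ gives $\Prob\{|U|>a+\varepsilon^2\}\leq\varepsilon^2$; in particular $a\geq c$.

Let $h(s):=\Prob\{U>a-s\}$. We have $h(a)=1/2$ and
$$h(s/2)\geq\Prob\{X+U>2a-s\}-\varepsilon^8\geq h(s)/5-\varepsilon^8.$$
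Iterating, $h(\sqrt\varepsilon)\geq c\varepsilon^{3/2}$. On the other hand,
$$\Prob\{X>a+2\sqrt\varepsilon\}\,h(\sqrt\varepsilon)\leq\Prob\{X+U>2a+\sqrt\varepsilon\}\leq2\varepsilon^2.$$
This proves the first assertion.

We may now replace $X$ in \eqref{eq: two} by its rounding to $\{0,\pm a\}$, with an error $O(\sqrt\varepsilon)$. For $\varepsilon^2\leq s<a/2$, the events
$\{X+U>2a-s\}$ and $\{|X+U|\leq s\}$ give
$$h(s/2)=\tfrac p2h(s)+O(\sqrt\varepsilon),\qquad g(s/2)=(1-p)g(s)+p\,h(s)+O(\sqrt\varepsilon).$$
The second relation says that $p\,h(s)=(p-\frac12)\kappa s+O(s^2+\sqrt\varepsilon)$. Substituting into the first, with $s=\varepsilon^{1/4}$, we obtain
$(p-\frac12)(1-p)=O(\varepsilon^{1/4})$.
\end{proof}

Proposition~\ref{p: marg} follows by taking $\varepsilon=c\eta^4$.

\section{Splitting the coordinates into blocks}\label{s: blocks}

Rescale so that $a_i=1$ for $i\notin A_0$. Let $\sigma_i(x)$ be the indicator that $x_i$ is on, and write $\sigma_i=\sigma_i(X)$. The point
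$\mu:=\Exp|X|$ lies in $B$. It satisfies $\mu_i\geq1-2\eta$ for full and $\mu_i\geq1/2-2\eta$ for half coordinates.

Two distinct half coordinates $i,j$ are {\it opposite} if $\Prob\{\sigma_i=\sigma_j\}\leq\theta$, and they are {\it twins} if
$\Prob\{\sigma_i\neq\sigma_j\}\leq2\theta$. Fix a maximal family of disjoint pairs of opposite coordinates, and let $N$ be its size. These {\it pairs}, together with the
full coordinates ({\it singles}), are called {\it blocks}. Let $A$ be the set of the remaining half coordinates, and put
$$k:=|A|,\qquad\Delta:=\ell+|A_0|.$$
For a block $b$, we call $x_b$ {\it regular} if one of its coordinates is on and the other one, if present, is off. For a pair, each
of the two regular configurations has probability at least $1/2-2\theta$. We denote the two coordinates of a pair by $x_1,x_2$ when
no confusion can arise, and let $\omega_b(x)\in\{1,2\}$ be the index of the one with larger modulus ($1$ in case of a tie).

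Call $x_b$ {\it null} if $x_b=0$, and {\it high} if $\|x_b\|_1>1+\rho$. Let $M(s)$ be the expected number of pairs on which $X$ is not high and has
both moduli greater than $s$. Since $M$ is monotone and $0\leq M\leq n$, there is $\varphi\in[0.01,0.02]$ with
\begin{equation}\label{eq: phi}
M(\varphi-2\rho)-M(\varphi+2\rho)\leq C\rho\ell\,\bigl(M(\varphi+2\rho)+1\bigr).
\end{equation}
On a pair, call $x_b$ {\it mixed} if it is not high and both moduli exceed $\varphi-2\rho$. Null, high and mixed values are
{\it deviations}. Let $m_0,m_1,m_2$ be the expected numbers of blocks on which $X$ is null, high and mixed, and let $m:=m_0+m_1+m_2$.

\begin{prop}\label{p: blocks}
We have $m\leq C\ell\Delta$, $k\leq C\ell^{32}\Delta$ and $m_1\leq C\Delta/\ell^2$.
\end{prop}

We always use the crude code on $A_0$. Three further codes will recur.

\begin{itemize}
\item The {\it basic code} is uniform on $\{\pm R\}$ for a single, and on $\{(\pm R,0),(0,\pm R)\}$ for a pair. If $z_i\geq0.03$ on pairs,
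it costs at most $|b|$ for every value which is not a deviation.
\item The {\it wide code} is the point mass at $0$ for a single, and is uniform on $\{(\pm\frac12,\pm\frac12)\}$ for a pair. If
$z_i\geq1/|b|+3\eta$ for all $i\in b$, it costs $|b|-1$ for every regular value.
\item The {\it standard code} is used for $i\in A$, assuming $z_i\geq2\eta$. If $W$ guarantees that $z_i\geq\frac12+3\eta$, it is uniform on $\{\pm\frac12\}$.
Then it costs $1$ for on values and $0$ for off values, so its expected cost is at most $\frac12+C\ell\eta$. Otherwise it gives weights
$\frac14,\frac12,\frac14$ to $-R,0,R$, and its expected cost is at most $\frac32+C\ell\eta$.
\end{itemize}

We first show that the unmatched coordinates are controlled by the deviations. The idea is that the on/off pattern on one half of $A$ is a
$1$-Lipschitz function of the pattern on the other half, and that this function is extremal for the Poincar\'e inequality on the discrete cube.

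\begin{lemma}\label{l: pairs}
$k\leq C\theta^{-2}(\ell m+\Delta)$.
\end{lemma}
\begin{proof}
Take any $x^1,x^2,x^3\in\Grid$, and let $T$ be the set of $i\in A$ which are on in at least two of them. Use the reference point
$z=0.3(|x^1|+|x^2|+|x^3|)+0.1\mu$, for which $z_i\geq0.59$ on $T$. Use the basic code on blocks and the standard code on $T$. For $i\in A\setminus T$ put
$D_i=R\sigma_i\,\sign(X_i)$; this part of $D$ has entropy at most $H(\sigma_{A\setminus T})+\Exp\sum_{i\in A\setminus T}\sigma_i$. By Lemma~\ref{l: code} and
\eqref{eq: cross},
\begin{equation}\label{eq: info}
|A\setminus T|\geq H(\sigma_{A\setminus T})\geq k/2-\Lambda,\qquad\mbox{where }\Lambda:=C(\ell m+\ell\eta k+\Delta).
\end{equation}
It suffices to prove $k\leq C\Lambda/\theta^2$, because $\ell\eta/\theta^2\to0$. So assume $\Lambda\leq k$, and put $\Omega:=\sqrt{k\Lambda}$.

For $x\in\Grid$ let $O(x):=\{i\in A:\ \sigma_i(x)=0\}$. Taking $x^1=x^2=x^3=x$ gives $H(\sigma_{O(x)})\geq k/2-\Lambda$, while
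$\Exp|O(X)|\leq k/2+\eta k$. Twins have joint entropy at most $3/2$, and both lie in $O(X)$ with probability at least $1/3$.
Averaging over $x$, we see that {\it $A$ contains at most $C\Lambda$ disjoint pairs of twins.}

Fix $x^1$ such that $O:=O(x^1)$ has at most $k/2+\eta k$ elements, and let $S:=A\setminus O$. For two points $x^2,x^3$, let $d_S$ and $d_O$ be the
Hamming distances between $\sigma(x^2)$ and $\sigma(x^3)$ on $S$ and on $O$. Then
$$2|T|=\sum_{i\in A}\bigl(\sigma_i(x^2)+\sigma_i(x^3)\bigr)+d_S-d_O.$$
By \eqref{eq: info}, for any coupling $(X,X')$ of two copies of $X$ we therefore have
\begin{equation}\label{eq: lip}
\Exp d_S\leq\Exp d_O+4\Lambda.
\end{equation}

Put $\zeta_i:=2\sigma_i-1$. Since $|O|-H(\sigma_O)\leq2\Lambda$, Marton's inequality couples $X$ with a uniform $\tau\in\{-1,1\}^O$ so that the
expected Hamming distance between $\zeta_O$ and $\tau$ is at most $\Omega$. Obtain $\tau'$ from $\tau$ by flipping each coordinate independently with probability $1/4$.
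Sample $X$ given $\tau$ and $X'$ given $\tau'$, independently, from this coupling. Then $\Exp d_O\leq|O|/4+2\Omega$.

For $i\in S$ let $f_i(\tau):=\Exp(\zeta_i|\tau)$, let $L_i$ be its Fourier--Walsh part of degree one, and let
$\varepsilon_i:=\Exp(\zeta_i-L_i(\tau))^2=1-\|L_i\|_2^2$. As $|\Exp\zeta_i|\leq2\eta$,
$$\Exp\zeta_i\zeta_i'=\sum_{J\subset O}2^{-|J|}\hat f_i(J)^2\leq4\eta^2+\frac{1-\varepsilon_i}2+\frac{\varepsilon_i}4 .$$
Thus $\Exp d_S\geq\sum_{i\in S}(1/4+\varepsilon_i/8-2\eta^2)$. Since $|S|\geq|O|-2\Lambda$, inequality \eqref{eq: lip} gives
$\sum_{i\in S}\varepsilon_i\leq C\Omega$.

A Boolean rounding of $L_i$ is at least as close to $L_i$ as $\zeta_i$ is, and $\zeta_i$ is nearly balanced. By the Friedgut--Kalai--Naor theorem,
$\zeta_i$ differs from some $\pm\tau_j$ with probability at most $C\varepsilon_i$. For $i\in O$ we compare $\zeta_i$ with $\tau_i$. In this way
every $i\in A$ is assigned an index $j\in O$ and a sign, and the error probabilities sum to at most $C\Omega$.

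Discard the at most $C\Omega/\theta$ coordinates with error probability above $\theta/2$. Two remaining coordinates with the same index cannot have
different signs, since they would be opposite, contrary to maximality. So they are twins. There are at most $k/2+\Lambda$ indices, so $A$ contains
at least $\frac12(k/2-\Lambda-C\Omega/\theta)$ disjoint pairs of twins. Hence $k\leq C\Lambda+C\sqrt{k\Lambda}/\theta$, as required.
\end{proof}

Next we bound each kind of deviation in terms of the others. Below, $X',X'',X^0,X^1,\dots$ are independent copies of $X$.

\begin{lemma}\label{l: high}
$\rho\sqrt t\,m_1\leq C(\ell m+t\eta k+\Delta)$.
\end{lemma}
\begin{proof}
Let $u$ be uniform on $[0,1]$, let $W=(X^0,\dots,X^t,u)$, and put
$$z:=\frac{|X^1|+\dots+|X^t|+u|X^0|}{t+u}.$$
With probability at least $1-1/n$, we have $z_i\geq0.03$ on all half coordinates. Otherwise we declare failure everywhere, which adds $C\ell$ to the expected cost.

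For $i\in A$ put $\Gamma:=\sum_{s=1}^t(\sigma_i(X^s)-\frac12)+u(\sigma_i(X^0)-\frac12)$. Then $z_i\geq\frac12+3\eta$ whenever $\Gamma\geq8\eta t$.
If the bits were fair, $\Gamma$ would be a centered binomial variable plus an independent uniform variable on $[-\frac12,\frac12]$. It would then be symmetric, with density at most $1$.
Hence $\Prob\{\Gamma\geq8\eta t\}\geq\frac12-Ct\eta$, and the standard code has expected cost at most $1+Ct\eta$.

Call a block {\it wide} if $z_i\geq1/|b|+3\eta$ for all $i\in b$. Use the wide code on wide blocks, at expected cost at most
$|b|-1+C\ell\theta\leq|b|-\frac12$, and the basic code on the others. By \eqref{eq: cost}, it remains to show that
$$\Prob\{b\mbox{ is wide}\}\geq c\rho\sqrt t\ \Prob\{X_b\mbox{ is high}\}.$$
Consider the $t$ disjoint events that one of $X^1_b,\dots,X^t_b$ is high and all the other samples, including $X^0_b$, are regular.
For a single, each of them gives $z_i\geq1-\eta+\rho/(t+1)$, so the block is wide, and the claim follows.

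For a pair, condition on the high sample. Its modulus dominates some $(y_1,y_2)\geq0$ with $y_1+y_2=1+\rho$. Define $\Gamma'$ like $\Gamma$, for the first
coordinate of the pair, with the high sample omitted. When the other samples are regular,
$$z_1\geq(1-\eta)\Bigl(\frac12+\frac{y_1-1/2+\Gamma'}{t+u}\Bigr),\qquad z_2\geq(1-\eta)\Bigl(\frac12+\frac{y_2-1/2-\Gamma'}{t+u}\Bigr).$$
Both numerators are at least $\rho/3\geq8\eta t$ when $\Gamma'$ lies in a certain interval of length $\rho/3$ inside $[-1,1]$, and then $b$ is wide.
Every sequence of regular configurations of the other samples has probability at least $(\frac12-2\theta)^t\geq2^{-t-1}$. For fair bits, the density of $\Gamma'$
is at least $c/\sqrt t$ on $[-1,1]$. So the conditional probability of success is at least $c\rho/\sqrt t$. Summing over the $t$ events proves the claim.
\end{proof}

\begin{lemma}\label{l: null}
$m_0\leq C(\ell m_1+\ell\rho m_2+\ell\eta k+\Delta)$.
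\end{lemma}
\begin{proof}
Let $u$ be uniform on $[0.4,0.6]$, $W=(X',u)$ and $z:=u|X'|+(1-u)\mu$. For $i\in A$ we have $z_i\geq0.69$ whenever $X_i'$ is on, so the standard code has
expected cost at most $1+C\ell\eta$. If $X'_b$ is not regular, use the basic code; the resulting failures cost at most $C\ell\theta m$ in total.

Let $X'_b$ be regular. For a single, use the uniform code on $\{\pm0.6\}$. It costs $0$ for the null value and at most $1$ for any value which is not high.
For a pair, with $X_1'$ on, say, we have $z_1\geq\frac{1+u}2-2\eta$ and $z_2\geq\frac{1-u}2-2\eta$. Use the uniform code on
$\{(\pm\frac12,0),(0,\pm R)\}$. The null value costs $1$. A value which is not high costs at most $2$ unless
$$|x_1|>\tfrac{1+u}2-3\eta\quad\mbox{and}\quad|x_2|>\tfrac{1-u}2-3\eta.$$
In that case it is mixed, and $u$ lies in an interval of length $C\rho$ determined by $x_b$. So null values save a bit, and
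\eqref{eq: cost} gives $m_0\leq C(\ell\theta m+\ell m_1+\ell\rho m_2+\ell\eta k+\Delta)$. The term $\ell\theta m$ can be absorbed.
\end{proof}

\begin{lemma}\label{l: mixed}
Let $\omega=(\omega_b(X))$, with $b$ ranging over the pairs. Then
\begin{equation}\label{eq: omega}
H(\omega)\geq N-C(\ell m+k+\Delta),
\end{equation}
and $m_2\leq C(\ell m_0+\ell m_1+\ell\eta k+\Delta)$.
\end{lemma}
\begin{proof}
Take $z=\mu$ and use the crude code on $A$. On every block put $R$, with the sign of $X$, in the coordinate of larger modulus, and $0$ in the other coordinate, if present.
This fits unless $X_b$ is a deviation. (On a null block we put $+R$ in the first coordinate.) The part of $D$ on the blocks is determined by $\omega$ and one sign per block, so
Lemma~\ref{l: code} gives \eqref{eq: omega}.

Now let $z:=(1-2\varphi)|X'|+2\varphi\mu$, but let $W$ consist only of $(\sigma_i(X'))_{i\in A}$. On half coordinates $z_i\geq\varphi-\eta$, and
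$z_i\geq1-\varphi-2\eta$ if $X_i'$ is on. Use the standard code on $A$ and the basic code on singles. Let $J$ be the set of pairs on which $X$ is not high
and has both moduli above $\varphi+2\rho$, so that $\Exp|J|=M(\varphi+2\rho)$.

On a pair outside $J$, define $D_b$ as in the first paragraph. It fits unless $X_b$ is a deviation. On $b\in J$, put $0$ in the coordinate $\omega_b(X')$, and put $R$, with the sign
of $X$, in the other one. Both moduli of $X_b$ are at most $1-\varphi-\rho$, so this fits whenever $X_b'$ is regular.
We bound the contribution of the pairs to \eqref{eq: cross} by taking $Q$ uniform on the four possible symbols of each pair. It is at most
$2N-H(\omega'_J\,|\,J,W)$, where $\omega':=\omega(X')$.

The set $J$ is independent of $X'$. It contains a given pair with probability at most $2\eta$, because the coordinates of such a pair are neither on nor off. Order the pairs. By the chain
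rule, as in the proof of Shearer's lemma,
\begin{align*}
\Exp|J|-H(\omega'_J\,|\,J,W)&\leq\sum_b\Prob\{b\in J\}\bigl(1-H(\omega'_b\,|\,\omega'_{<b},W)\bigr)\\
&\leq2\eta\bigl(N-H(\omega)+k\bigr)\leq C\eta(\ell m+k+\Delta).
\end{align*}
Therefore Lemma~\ref{l: code} gives
$$\Exp|J|\leq C\ell\bigl(m_0+m_1+(m_2-\Exp|J|)+\theta m_2\bigr)+C(\ell\eta m+\ell\eta k+\Delta).$$
By \eqref{eq: phi}, $m_2-\Exp|J|\leq C\rho\ell(m_2+1)$. Since $\rho\ell^2\to0$, the terms with $m_2$ on the right can be absorbed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: blocks}]
Lemmas~\ref{l: null} and~\ref{l: mixed}, with $\ell^2\rho\to0$, give $m\leq C(\ell^2m_1+\ell^2\eta k+\ell\Delta)$. Insert this in
Lemma~\ref{l: high}, where $\rho\sqrt t\geq\ell^4$. We get
$$m_1\leq C(\ell^{-4}t\eta k+\ell^{-2}\Delta),\qquad m\leq C(t\eta k+\ell\Delta).$$
By Lemma~\ref{l: pairs}, $t\eta k\leq C(\ell^{-5}m+\ell^{-6}\Delta)$. The three estimates follow.
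\end{proof}

\section{Hard measures lie near the vertices of a parallelotope}\label{s: fine}

We call $x_b$ {\it clean at $i$} if $x_i$ is its only non-zero coordinate. The basic code costs $|b|$ for a clean value, whatever the reference point.

\begin{prop}\label{p: fine}
Let $X$ have an $n^3$-hard law. After removing at most $\ell^C$ coordinates, the rest can be partitioned into blocks of size one and two, and
numbers $q_i\in[c,C]$ can be chosen, with the following property. Outside a random family of blocks of expected size at most $\ell^C$,
every $X_b$ is clean at some $i\in b$ and satisfies $\bigl||X_i|-q_i\bigr|\leq Cn^{-5}$.

Consequently, there is a sign-invariant set $\Net\subset\R^n$ with $|\Net|\leq2^{n+\ell^C}$ and $\Prob\{X\in\Net+n^{-4}B\}\geq1/2$.
\end{prop}
\begin{proof}
By Propositions~\ref{p: marg} and~\ref{p: blocks}, $|A_0|$, $k$ and $m$ are at most $\ell^C$. We remove $A_0\cup A$, using the crude code on all removed
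coordinates. The basic code is used on a block unless we say otherwise.

{\it Step 1: almost all blocks are clean.} Let $W=X'$ and $z:=(|X'|+\mu)/2$. Suppose that $X'$ is regular on a pair, with $X'_1$ on, say. Then $z_1\geq0.74$ and $z_2\geq0.24$.
Give weight $\frac14$ to each of $(\pm\frac12,0)$ and weight $\frac18$ to each of $(\pm\frac12,\pm R)$.

Let $x_b$ not be a deviation. If $|x_2|\leq0.02$, then a symbol of the first kind fits it, and so does one of the second kind when $x_2\neq0$. If $|x_2|>0.02$, then
$|x_1|\leq0.02$, and two symbols of the second kind fit. So the cost is at most $2$, and at most $2-\log\frac32$ if $0<|x_2|\leq0.02$.
A non-deviating value which is not clean thus saves $\log\frac32$ with probability at least $1/3$ over $X'$. By \eqref{eq: cost}, the expected number of blocks which are not clean
is at most $\ell^C$. From now on these are failures. We also remove the at most $\ell^C$ blocks which fail with probability above $0.01$.

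For a coordinate $i$ of a remaining block $b$, the value $X_b$ is clean at $i$ with probability at least $0.48$. Conditionally on this event, choose $q_i$ with
$\Prob\{|X_i|>q_i\}\leq0.01\leq\Prob\{|X_i|\geq q_i\}$. Then $q_i\in[1-\eta,1+\eta]$, and we rescale again so that $q_i=1$. Put $\delta:=n^{-5}$.
Let $\beta_i$ and $\alpha_i$ be the probabilities that $X_b$ is clean at $i$ with $|X_i|>1+\delta$ and with $|X_i|<1-7\delta$, respectively.
Let $i^*$ be the other coordinate of $b$, or $i^*=i$ for a single.

{\it Step 2: $\sum\beta_i\leq\ell^C$.} Let $W=(X',X'')$ and $z:=(\frac12-\frac\delta8)|X'|+(\frac12+\frac\delta8)|X''|$. Suppose that $X'_b$ is clean at $i$ with modulus above $1+\delta$, and that $X''_b$ is clean at
$i^*$ with modulus at least $1$. This has probability at least $c\beta_i$, and it gives $z_j\geq1/|b|+\delta/8$ for all $j\in b$.
In this case mix the wide and basic codes with weights $\frac34$ and $\frac14$. A clean value costs at most $|b|-\log\frac74$ if its modulus is at most $1$, and at most $|b|+2$ otherwise.
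By the choice of the $q_j$, the expected saving is at least $1/2$. Now apply \eqref{eq: cost}. From now on, clean values of modulus above $1+\delta$ are also failures.

{\it Step 3: $\sum\alpha_i\leq\ell^C$.} Let $z:=(\frac12+2\delta)|X'|+(\frac12-2\delta)|X''|$. For each $i\in b$, with probability at least $c$ the values $X'_b$ and $X''_b$ are clean at $i$ and $i^*$,
with moduli at least $1$. Suppose that this happens.

For a single, $z_i\geq1$, and we use the uniform code on $\{\pm2\delta\}$. It costs at most $1$ for moduli up to $1+\delta$, and $0$ for moduli below $1-7\delta$.

For a pair, with $i=1$, say, $z_1\geq\frac12+2\delta$ and $z_2\geq\frac12-2\delta$. Give weight $\frac18$ to each of $(\pm\frac12,\pm(\frac12-3\delta))$ and weight $\frac14$ to each of $(0,\pm R)$.
A value clean at $1$, of modulus at most $1+\delta$, is fitted by two symbols of the first kind. A value clean at $2$ is fitted by a symbol of the second kind, and also by two symbols of the
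first kind if its modulus is below $1-7\delta$.

In both cases the cost is at most $|b|$, and a bit is saved with probability $\alpha_{i^*}$. So \eqref{eq: cost} completes the proof of the first assertion.

For the second, return to the original scale. With probability at least $1/2$, at most $\ell^C$ coordinates are removed or lie in exceptional blocks. Let $\Net$ consist of all vectors which have at most that many
such coordinates, with arbitrary values from $n^{-20}{\mathbb Z}\cap[-2n,2n]$, and which equal one of the $2^{|b|}$ vectors $\pm q_ie_i$, $i\in b$, on every other block.
Then $|\Net|\leq2^{n+\ell^C}$. On the event above, $X$ is within Euclidean distance $C\delta\sqrt n\leq n^{-4}$ of $\Net$, and $B_2^n\subset B$.
\end{proof}

\section{Randomized illumination: proofs of the theorems}\label{s: rand}

\begin{proof}[Proof of Theorem~\ref{t: main}]
We construct sets $\Net_1,\Net_2,\dots$ as follows. As long as
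$$\Y_s:=\Grid\setminus\bigcup_{r<s}\bigl(\Net_r+n^{-1}B\bigr)$$
carries an $n^2$-hard measure, let $\Net_s$ be the set given for it by Proposition~\ref{p: fine}. Let $\nu_s$ be that measure conditioned on $\Net_s+n^{-4}B$; it is $2n^2$-hard.

Suppose that $T$ steps have been made, and let $\bar\nu$ be the average of $\nu_1,\dots,\nu_T$. It is $2n^2$-hard. By construction, a translate $y+n^{-4}B$ meets the support of at most one
$\nu_s$. All its points are served by $y$, so it has $\bar\nu$-measure at most $2n^22^{-n}/T$. By Proposition~\ref{p: fine}, half of $\bar\nu$ is covered by $2^{n+\ell^C}$ such translates. Hence
$T\leq4n^22^{\ell^C}$, and the process stops.

We obtain a set $\Net$ with $|\Net|\leq2^{n+L}$, $L\leq\ell^C$, such that $\Grid\setminus(\Net+n^{-1}B)$ carries no $n^2$-hard measure. By Lemma~\ref{l: round}, this part of $\Grid$ is served by
$C2^n\ell/n$ vectors.

For the rest, we may assume $\Net\subset(1+1/n)B$. Let $d$ be uniform on $2B$. For $y\in\Net$ we have $y+(1-2/n)B\subset2B$, so $d$ falls in this set with probability
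$2^{-n}(1-2/n)^n\geq2^{-n}/8$. When it does, $d$ serves every point of $y+n^{-1}B$. After $\lceil8L2^n\rceil$ independent trials, the expected number of points $y\in\Net$ for which this has never happened is at most
$2^{n+L}e^{-L}\leq2^n$. For each of them we add the vector $d=y$. Altogether we have used at most $C2^n\ell^C$ vectors, and Lemma~\ref{l: serve} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: sym}]
The isotropic normalization commutes with $G$. Take the constant in the theorem so large that the orbits are much larger than all the bounds $\ell^C$ of the previous sections.
If there is no $n^2$-hard measure, we are done by Lemmas~\ref{l: serve} and~\ref{l: round}. Otherwise, by averaging, there is a $G$-invariant one, $\nu$. We choose its levels $a_i$ constant on orbits.

{\it All coordinates are full.} The set $A_0$ is $G$-invariant, so it is empty by Proposition~\ref{p: marg}. Thus $\Delta=\ell$.

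Suppose that there are twins $j,j'$. A random $G$-image of $\{j,j'\}$ meets a given set of size $2r$ with probability at most $4r/s$, where $s$ is the size of the smallest orbit.
So there are at least $s/4$ disjoint images. At most $k$ of them meet $A$. Each of the others joins two different pairs $b,b'$, for which $H(\omega_b,\omega_{b'})\leq3/2$, and we can select a third of them
so that all the pairs involved are distinct. This contradicts \eqref{eq: omega} and Proposition~\ref{p: blocks}.

So there are no twins, and each half coordinate is opposite to at most one other. It is opposite to at least one, because its orbit is not contained in $A$ and being opposite is a $G$-invariant relation.
If there were half coordinates, we would get a $G$-invariant matching. Hence all coordinates are full.

Rescale so that $a_i=1$. Since $\mu\in B$, we have $[-0.99,0.99]^n\subset B$. If $B\subset[-1.5,1.5]^n$, then Proposition~\ref{p: det} applies. Otherwise we may assume $1.5e_1\in B$, and
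$z:=0.6\mu+0.6e_1$ is a reference point with $z_1\geq1.19$ and $z_i\geq0.59$ for all $i$. The $2^{n-1}$ vectors $(0,\pm0.55,\dots,\pm0.55)$ then serve all points with $\|x\|_\infty\leq1.1$.

Suppose that $\Y:=\{x\in\Grid:\ \|x\|_\infty>1.1\}$ carries an $n^2$-hard measure $\nu_1$, which we may take $G$-invariant. The measure $(\nu+\nu_1)/2$ is $n^2$-hard and $G$-invariant, so all its coordinates are full.
Since half of it is $\nu$, its levels are at most $1+3\eta$. Every point of $\Y$ therefore has a high coordinate with respect to these levels, and $m_1\geq1/2$ for this measure.
This contradicts the bound $m_1\leq C\Delta/\ell^2=C/\ell$ of Proposition~\ref{p: blocks}. So Lemma~\ref{l: round} applies to $\Y$, and
$$\Ill(B)\leq2^{n-1}+C2^n\ell/n<2^n.\qedhere$$
\end{proof}

\begin{rem}
The exponent $C$ produced by the proof is large, and we made no effort to reduce it. The hypothesis on matchings in Theorem~\ref{t: sym} excludes bodies modelled on a product of two-dimensional cross-polytopes.
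For those, Proposition~\ref{p: fine} still describes the hard measures, but we do not have the exact count of directions. The sign symmetries are used in Lemma~\ref{l: two} and, through reference points, in all the codes.
We do not know whether Theorem~\ref{t: main} holds for all centrally symmetric bodies.
\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{AHZ} D.~Aiger, S.~Har-Peled and G.~\v{Z}u\v{z}i\'c, Hadwiger's covering conjecture in three dimensions, arXiv:2611.32334.

\bibitem{AS} S.~Artstein-Avidan and B.A.~Slomka, On weighted covering numbers and the Levi--Hadwiger conjecture, Israel J. Math. 209 (2015), 125--155.

\bibitem{BK} K.~Bezdek and M.A.~Khan, The geometry of homothetic covering and illumination, arXiv:1602.06040.

\bibitem{BMS} V.~Boltyanski, H.~Martini and P.S.~Soltan, {\it Excursions into Combinatorial Geometry}, Springer, 1997.

\bibitem{FKN} E.~Friedgut, G.~Kalai and A.~Naor, Boolean functions whose Fourier transform is concentrated on the first two levels, Adv. in Appl. Math. 29 (2002), 427--437.

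\bibitem{G} Y.~Gorodzha, Fractional illumination and the optimal exponential rate in Hadwiger's covering conjecture, arXiv:2609.23913.

\bibitem{GM} M.~Gromov and V.D.~Milman, A topological application of the isoperimetric inequality, Amer. J. Math. 105 (1983), 843--854.

\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits, Isoperimetric problems for convex bodies and a localization lemma, Discrete Comput. Geom. 13 (1995), 541--559.

\bibitem{K} B.~Klartag, Logarithmic bounds for isoperimetry and slices of convex sets, Ars Inveniendi Analytica (2023), arXiv:2303.14938.

\bibitem{LT} G.~Livshyts and K.~Tikhomirov, Cube is a strict local maximizer for the illumination number, Discrete Comput. Geom. 63 (2020), 209--228.

\bibitem{M} K.~Marton, A simple proof of the blowing-up lemma, IEEE Trans. Inform. Theory 32 (1986), 445--446.

\bibitem{N} M.~Nasz\'odi, Fractional illumination of convex bodies, Contrib. Discrete Math. 4 (2009), no.~2, 83--88.

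\bibitem{O} OpenAI, Translative covering densities of order $n\log n$, preprint, September 2026, github.com/openai/math.

\bibitem{R} C.A.~Rogers, A note on coverings, Mathematika 4 (1957), 1--6.

\bibitem{RSS} L.~Rotem, A.~Schejter and B.~Slomka, Illumination of real and complex $1$-symmetric convex bodies, arXiv:2612.09059.

\bibitem{SV1} W.R.~Sun and B.-H.~Vritsiou, On the illumination of $1$-symmetric convex bodies, arXiv:2407.10314.

\bibitem{SV2} W.R.~Sun and B.-H.~Vritsiou, Illuminating $1$-unconditional convex bodies in $\R^3$ and $\R^4$, and certain cases in higher dimensions, arXiv:2407.11331.

\bibitem{T} K.~Tikhomirov, Illumination of convex bodies with many symmetries, Mathematika 63 (2017), 372--382.

\end{thebibliography}

\end{document}
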